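\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=25mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\SO}{\mathscr{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\nn}[1]{\llbracket #1\rrbracket}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
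\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Terminal states of a falling body]{Terminal states of a rigid body with a Lipschitz boundary\\ falling in a Navier--Stokes liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rigid body with a Lipschitz boundary falls under gravity through a three-dimensional Navier--Stokes liquid, and its translational and angular velocities are unknown. For small gravity and a body of any shape, we prove that the flow stays small for all large times and that the orientation follows an explicit differential equation on the sphere. Under a nondegeneracy condition on this equation, every Leray solution converges to a steady fall. The initial orientation is arbitrary, and the initial velocity may be as large in $L^2$ as a constant times the reciprocal of the gravity. We also treat bodies of revolution with fore-and-aft symmetry, whose terminal orientation is selected by the inertia of the liquid. Finally, we construct a body which, dropped from rest with any orientation in an open set, never reaches a terminal state, however small the gravity is.
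\end{abstract}

\maketitle

\section{Introduction}

We study a rigid body that falls under gravity through a viscous incompressible liquid filling the rest of the space. The body is a bounded Lipschitz domain $\SO\subset\BR^3$ whose density $\varrho$ lies between two positive constants, and $\Omega=\BR^3\setminus\overline\SO$. We place the origin at the center of mass. We choose units in which the liquid has density and viscosity one and $\overline\SO$ is contained in the open unit ball. In the frame of the body the motion obeys
\begin{equation}\label{eq-main}
\left\{\begin{aligned}
\partial_tu+(u-\eta-\omega\times x)\cdot\nabla u+\omega\times u-\Delta u+\nabla p&=0,\qquad \dv u=0&&\text{in }\Omega\times\BR_+,\\
u|_{\partial\Omega}=\eta+\omega\times x,\qquad u&\to0\quad\text{as }|x|\to\infty,\\
m(\dot\eta+\omega\times\eta)&=g\,m_eG-\textstyle\int_{\partial\Omega}\mathbb T n\d S,\\
I\dot\omega+\omega\times I\omega&=g\,r_e\times G-\textstyle\int_{\partial\Omega}x\times\mathbb T n\d S,\\
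\dot G&=G\times\omega,
\end{aligned}\right.
\end{equation}
see Galdi \cite{G02}. Here $\mathbb T$ is the stress tensor, $n$ is the outer normal to $\Omega$, and $m$ and $I$ are the mass and the inertia tensor. Further,
\[
m_e=\int_\SO(\varrho-1)\d x,\qquad r_e=\int_\SO(\varrho-1)x\d x.
\]
The constant $g>0$ is the dimensionless gravity, and $G(t)\in S^2$ is its direction as seen from the body. The velocities $\eta(t)$, $\omega(t)$ and the orientation $G(t)$ are unknown. We always assume $m_e\ne0$. A time-independent solution is called a \emph{steady fall}, or a terminal state. The basic question about \eqref{eq-main} is whether a body that is dropped approaches such a state.

Much is known when $\eta$ and $\omega$ are prescribed and small. For smooth obstacles we mention the attainability theorem of Galdi, Heywood and Shibata \cite{GHS97}, the stability theorem of Hishida and Shibata \cite{HS09}, and the recent papers \cite{A26,P26}. For Lipschitz obstacles, Takahashi and Watanabe \cite{TW24} proved $L^q$-$L^r$ estimates for the linearized problem and constructed global solutions bounded in $L^{3,\infty}$. Their theorem does not give convergence as $t\to\infty$.

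For the free fall, steady solutions were constructed by Weinberger \cite{W73} and Serre \cite{S87}, and global weak solutions by Serre \cite{S87}. The orientation has been studied in quasi-steady models, by Gonzalez, Graf and Maddocks \cite{GGM04} for Stokes flow and by Cox \cite{C65} and Galdi and Vaidya \cite{GV01} with the first effect of inertia. The large time results for the full coupled system that we know of are of two kinds. The first concerns decay to rest, when the forces are absent or vanish for large times \cite{EMT23,G23,MT23}; see \cite{HJ26} for the linear problem with slip. The second, which is the closest to this paper, is Hishida's stability theorem for small motions of a ball \cite{H24}. For a homogeneous ball the orientation plays no role. We know of no proof that a nonspherical body attains a steady fall.

In this paper we answer the question for small $g$, under a nondegeneracy condition, and we show that the answer depends on the shape.

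We first fix the notion of solution. Extend $u$ by $\eta+\omega\times x$ to $\SO$ and $\varrho$ by $1$ to $\Omega$. Let $(\cdot,\cdot)$ be the inner product of $L^2(\BR^3)$ and put $(u,v)_\varrho=(\varrho u,v)$. Let $\CV$ be the space of solenoidal $u\in\dot H^1(\BR^3)\subset L^6(\BR^3)$ that agree in $\SO$ with a rigid motion $\eta_u+\omega_u\times x$. Let $\CV_c$ consist of its compactly supported elements, and let $\mathcal H$ be the closure of $\CV_c$ in $L^2$. Set
\[
\ell_G(\phi)=\int_\SO(\varrho-1)G\cdot\phi\d x,\qquad
N(u;v,\phi)=\big((u-\eta_u-\omega_u\times x)\cdot\nabla v+\omega_u\times v,\ \phi\big)_\varrho .
\]
A \emph{Leray solution} with data $(u_0,G_0)\in\mathcal H\times S^2$ is a pair $(u,G)$ with these initial values such that $u\in C_w([0,\infty);\mathcal H)\cap L^2_{\rm loc}([0,\infty);\CV)$, $\dot G=G\times\omega_u$,
\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm dt}(u,\phi)_\varrho+(\nabla u,\nabla\phi)+N(u;u,\phi)=g\ell_G(\phi)\qquad(\phi\in\CV_c),
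\end{equation}
and
\begin{equation}\label{energy}
\frac12\|u(t)\|_\varrho^2+\int_s^t\|\nabla u\|_2^2\d\tau\le\frac12\|u(s)\|_\varrho^2+g\int_s^t\ell_G(u)\d\tau
\end{equation}
for $s=0$, for almost every $s>0$, and for all $t\ge s$. Leray solutions exist for all data, see Proposition \ref{prop-exist}.

Next we define the equation for the orientation. For $G\in\BR^3$ and $j=1,2,3$, let $H_G,T_j\in\CV$ be the Stokes flows given by
\[
(\nabla H_G,\nabla\phi)=\ell_G(\phi),\qquad(\nabla T_j,\nabla\phi)=\omega_\phi\cdot e_j\qquad(\phi\in\CV).
\]
They determine a matrix $\sA$ and a quadratic map $\sB$ through
\[
\sA G=\omega_{H_G},\qquad\sB_j(G)=\big((H_G-\eta_{H_G})\cdot\nabla T_j,H_G\big).
\]
If $\sA\neq0$, put $\nu=1$ and $\sW(G)=\sA G$. If $\sA=0$, as for every centrally symmetric body, put $\nu=2$ and $\sW=\sB$. Symmetries of the body are always understood to preserve $\varrho$. The \emph{reduced field} is
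\[
f(G)=G\times\sW(G),\qquad G\in S^2,
\]
and $\varphi_\tau$ denotes its flow. Our first result holds for every body.

\begin{thm}\label{thm1}
There are constants $c_0,C>0$, depending only on the body, with the following property. Let $0<g\le c_0$ and $\|u_0\|_2\le c_0/g$. For every Leray solution there is $t_*\ge0$ such that
\begin{equation}\label{shadow}
\|u(t)\|_{L^2+L^{3,\infty}}\le Cg,\qquad
\sup_{0\le\tau\le1}\big|G(t+g^{-\nu}\tau)-\varphi_\tau(G(t))\big|\le Cg^{1/9}
\end{equation}
for all $t\ge t_*$. If $\|u_0\|_2\le g$, then $t_*=0$.
\end{thm}

We call a zero $G_*$ of $f$ \emph{regular} if it is hyperbolic and one of the following holds:
\begin{itemize}
\item[(S)] $\sA G_*\ne0$, that is, the body spins in the Stokes approximation;
\item[(A)] the body is invariant under a nontrivial rotation about the axis $\BR G_*$.
\end{itemize}
A $\delta$-chain is a sequence in $S^2$ with $|p_{k+1}-\varphi_1(p_k)|\le\delta$. A point is \emph{chain recurrent} if it lies on a closed $\delta$-chain for every $\delta>0$. We say that $(u,G)$ \emph{converges} to $(u_s,G_s)$ if
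\begin{equation}\label{conv}
\|u(t)-u_s\|_{L^2+L^{12}}+|\eta(t)-\eta_{u_s}|+|\omega(t)-\omega_{u_s}|+|G(t)-G_s|\to0\qquad(t\to\infty).
\end{equation}

\begin{thm}\label{thm2}
For each regular zero $G_*$ and all small $g$ there is a steady fall $(u_s,G_s)$ with $|G_s-G_*|\le Cg^{1/4}$. These steady falls have the following properties.
\begin{enumerate}
\item Let $G_*$ be a regular sink and let $\Xi$ be a compact subset of its basin. If $g$ is small, every Leray solution with $G_0\in\Xi$ and $\|u_0\|_2\le g$ converges to $(u_s,G_s)$.
\item Suppose that every chain recurrent point is a regular zero. If $g$ is small, every Leray solution with $G_0\in S^2$ and $\|u_0\|_2\le c_0/g$ converges to one of these finitely many steady falls.
\end{enumerate}
\end{thm}

\begin{rmk}
The hypothesis of (2) holds if $\det\sA\neq0$ and $f$ is a Morse--Smale field without closed orbits. This condition on $\sA$ is open and involves no symmetry. It is met by actual bodies: apply Lemma \ref{lem-real} to the matrix $G\mapsto e_3\times G+(G_1,G_2,-2G_3)^\top$. For a body of revolution about $e_3$, such as a cone or a loaded ball, symmetry gives $\sA G=\alpha\,e_3\times G$, and (2) applies whenever $\alpha\ne0$.
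\end{rmk}

A body of revolution that is also symmetric in the plane $x_3=0$ has $\sA=0$, so that in Stokes flow it keeps its initial orientation. Symmetry gives $\sB(G)=\beta G_3\,e_3\times G$ with a constant $\beta$. The reduced equation then yields $G_3'=\beta G_3(1-G_3^2)$, and the whole equator consists of zeros.

\begin{thm}\label{thm3}
Consider a body of revolution with fore-and-aft symmetry and $\beta\ne0$. Let $\mathcal Z\subset S^2$ be the union of the poles and the equator, and let $g$ be small. For each $G_s\in\mathcal Z$ there is a steady vertical fall $(u_s,G_s)$ without rotation, such that the following holds.
\begin{enumerate}
\item Every Leray solution with $\|u_0\|_2\le c_0/g$ satisfies \eqref{conv}, where $G_s=G_s(t)$ is the point of $\mathcal Z$ nearest to $G(t)$ and $u_s$ is the corresponding steady flow.
\item Let $\|u_0\|_2\le g$ and $0<|G_0\cdot e_3|<1$, with $g$ small depending on $G_0$. Then the axis of the body becomes vertical if $\beta>0$ and horizontal if $\beta<0$.
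\end{enumerate}
Assertion \textup{(1)} also holds for a homogeneous ball, with $\mathcal Z=S^2$.
\end{thm}

The last theorem shows that some hypothesis on $f$ is necessary.

\begin{thm}\label{thm4}
There are a body and a nonempty open set $\Xi\subset S^2$ such that, for all small $g$, no Leray solution with $u_0=0$ and $G_0\in\Xi$ converges to a steady fall. In fact, $G(t)$ has no limit.
\end{thm}

\begin{rmk}
We do not compute $\beta$. The calculations for spheroids in \cite{C65,DMS15,GV01} predict a broadside-on fall, which corresponds to $\beta<0$ in the prolate case and $\beta>0$ in the oblate case. Theorem \ref{thm2} does not cover a zero with $\sA G_*=0$ that lies on no axis of symmetry, where the body may glide obliquely. Theorem \ref{thm1} still applies in that case. We obtain no rate in \eqref{conv}.
\end{rmk}

We now describe the proof. The kinetic energy of a falling body and its wake is not expected to stay bounded. For Theorem \ref{thm1} we therefore use the energy inequality only at high frequencies, as in Fourier splitting \cite{Sc85}. The low frequencies are estimated in a scale invariant norm, in the spirit of Yamazaki \cite{Y00}. Testing with $T_j$, which is the classical reciprocal theorem, then gives the equation for $G$.

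There are two obstacles to convergence. First, the equation for $u-u_s$ contains the term $(\eta-\eta_s)\cdot\nabla u_s$. The energy method would require $u_s\in L^2$, which fails because of the wake. We use instead an energy that behaves like the $\dot H^{1/4}$ norm at low frequencies and like the $L^2$ norm at high frequencies. Energies modified by a Fourier multiplier are familiar from dispersive equations \cite{CKSTT}. Ours is finite on the wake, and its dissipation still controls the velocity of the body.

The second obstacle is the term $((\omega-\omega_s)\times x)\cdot\nabla u_s$, which decays far too slowly. We compare $u$ with a field that is attached to the body nearby and to the direction of gravity far away. Only the derivative of $u_s$ around the vertical axis then remains, and this is as good as $\nabla u_s$. None of these arguments uses regularity near $\partial\Omega$.

Section 2 contains preliminaries. Sections 3 and 4 prove Theorem \ref{thm1}. Steady falls are constructed in Section 5, and the relative energy is estimated in Section 6. Theorems \ref{thm2} and \ref{thm3} are proved in Section 7, and Theorem \ref{thm4} in Section 8.

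\section{Preliminaries}

\subsection{Notation}
Constants $C,c>0$ depend on the body and on $G_*$, but not on $g$ or on the solution. We write $B_r$ for the ball of radius $r$ about $0$ and $\|\cdot\|_{q,E}$ for the norm of $L^q(E)$, omitting $E=\BR^3$. The Helmholtz projection of $\BR^3$ is $P$. A differential inequality that rests on \eqref{energy} is meant in integrated form, from any \emph{admissible} time $s$, that is, one for which \eqref{energy} holds.

For an orthogonal matrix $R$ and $\omega\in\BR^3$ put
\[
R_*v(x)=Rv(R^{-1}x),\qquad\CR_\omega v=(\omega\times x)\cdot\nabla v-\omega\times v .
\]
If $\dot R=\sigma\times R$, then $\partial_tR_*v=-\CR_\sigma R_*v$. We have $N(u;v,\phi)=N_0(u;v,\phi)-(\CR_{\omega_u}v,\phi)$, where
\[
N_0(u;v,\phi)=((u-\eta_u)\cdot\nabla v,\phi)+((\varrho-1)\omega_u\times v,\phi).
\]
Both forms are skew in $(v,\phi)$. We often use $|\eta_u|+|\omega_u|\le C\|u\|_{2,B_2}\le C\|\nabla u\|_2$.

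\subsection{Bogovski\u{\i} operator and cut-off}
Let $\mathbb B$ be the Bogovski\u{\i} operator of the shell $1<|x|<2$. It inverts the divergence on functions of mean zero, and it maps $W_0^{k,q}$ to $W_0^{k+1,q}$ for $k\ge0$ and $1<q<\infty$, see \cite[Sec.~III.3]{G11}. After averaging over the orthogonal group, it commutes with rotations. Fix a radial $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{B_1}$. For solenoidal $\psi$ set
\[
\CC\psi=\chi\psi-\mathbb B[\nabla\chi\cdot\psi],\qquad\Pi=1-\CC .
\]
Then $\CC\psi$ is solenoidal, equals $\psi$ in $B_1$, and vanishes outside $B_2$. The operator $\CC$ is bounded on $W^{k,q}(B_2)$ and commutes with every $R_*$. Its dilation $\CC_L$ cuts off on $L<|x|<2L$, and $\CC_L\to1$ strongly in $L^q$ and in $\dot H^1$ as $L\to\infty$.

Adjoints are taken in $L^2_\sigma(\BR^3)$. Thus $\CC^*u=Ph$, where $h$ is supported in $\overline{B_2}$ and $\|h\|_2\le C\|u\|_{2,B_2}$. In particular,
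\begin{equation}\label{Cstar}
\|\widehat{\CC^*u}\|_\infty\le C\|u\|_{2,B_2}.
\end{equation}

\subsection{The Stokes fields}
For solenoidal $\psi$ we have $(\nabla H_G,\nabla\psi)=(\nabla H_G,\nabla\CC\psi)$. Hence $H_G$ solves the Stokes system in $\BR^3$ with a compactly supported force. Inserting constants $\psi$ in the right-hand side shows that the total force is $m_eG$. In the same way, the total force of $T_j$ is zero. With the Stokes fundamental tensor $\mathsf U$, it follows that
\begin{equation}\label{decay}
|\nabla^k(H_G-m_e\mathsf UG)|+|\nabla^kT_j|\le C_k|x|^{-2-k}\qquad(|x|\ge1,\ G\in S^2).
\end{equation}
The pressure of $T_j$ is $O(|x|^{-3})$. In particular, the integral defining $\sB$ converges absolutely.

\subsection{Leray solutions}
For a given solution write $\eta=\eta_u$, $\omega=\omega_u$, $D_t=\partial_t-\CR_\omega$, and
\[
\langle\dot\phi,\psi\rangle=(D_t\phi,\psi)+((\varrho-1)\partial_t\phi,\psi).
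\]

\begin{lem}\label{lem-test}
Let $(u,G)$ be a Leray solution.
\begin{enumerate}
\item If $\phi$ is locally bounded in time with values in $\CV\cap L^2$, and $D_t\phi$ is locally bounded with values in $L^2$, then
\[
\frac{\mathrm d}{\mathrm dt}(u,\phi)_\varrho=\langle\dot\phi,u\rangle-(\nabla u,\nabla\phi)-N_0(u;u,\phi)+g\ell_G(\phi).
\]
\item Let $Q$ be a Fourier multiplier with a real, bounded, radial symbol of compact support, and let $S=\Pi Q\Pi^*$. Then
\[
\frac12\frac{\mathrm d}{\mathrm dt}(u,Su)=-(\nabla u,\nabla Su)-N_0(u;u,Su).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $\CC_L\phi$, assertion (1) follows from \eqref{weak} by mollification in time. Since $D_t\CC_L=\CC_LD_t$, we may let $L\to\infty$.

For (2), let $\dot O=-\omega\times O$ with $O(0)=1$. Take a solenoidal $\psi\in L^2$ with spectrum in a ball $|\xi|\le K$ that contains the support of the symbol. Then $\phi=O_*\Pi\psi$ vanishes in $B_1$ and satisfies $D_t\phi=0$. By (1), the function $\zeta=O_*^{-1}1_{|D|\le K}\Pi^*u$ belongs to $W^{1,1}_{\rm loc}([0,\infty);L^2)$. Differentiating $(u,Su)=(\zeta,Q\zeta)$ gives (2).
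\end{proof}

\begin{prop}\label{prop-exist}
A Leray solution exists for every $g>0$ and all $(u_0,G_0)\in\mathcal H\times S^2$.
\end{prop}

\begin{proof}
Add $\epsilon(|u|^2u,\phi)$ to the left-hand side of \eqref{weak}. The Galerkin method, as in \cite{S87}, gives solutions $u_\epsilon\in L^4_{\rm loc}([0,\infty);L^4)$ with the usual energy bounds. Along a subsequence they converge to a solution of \eqref{weak}, weakly in $L^2$ at every time and strongly in $L^2_{\rm loc}$ at almost every time. Only \eqref{energy} needs proof.

For $L\ge3$ let $\chi_L=\chi(\cdot/L)$ and $\CM_L=1-\Pi P(1-\chi_L)\Pi^*$. This operator is symmetric, commutes with rotations, does not change a field in $B_1$, and tends strongly to $1$ in $L^2_\sigma$. With $h=-\nabla\Delta^{-1}(\nabla\chi_L\cdot\Pi^*u)$ we have
\[
\CM_Lu=\chi_Lu+\CK_Lu,\qquad\CK_Lu=(1-\chi_L)\CC^*u+h-\CC h .
\]
Therefore $\|\nabla\CK_Lu\|_2\le CL^{-1}\|u\|_2$, and $|\nabla^k\CK_Lu|\le C_L|x|^{-3-k}\|u\|_2$ for $|x|\ge3L$ and $k=0,1$. Thus $\CK_L$ is compact in $L^2$, and $\CR_\omega\CM_Lu\in L^2$ for $u\in H^1$. Moreover $(u,\CR_\omega\CM_Lu)=0$, because $(R_*u,\CM_Lu)$ is an even function of the angle of rotation.

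Since $u_\epsilon\in L^4_tL^4_x$, we may test with $\CM_Lu_\epsilon$ after mollifying in time. For $s\le t\le T$ this gives
\[
\frac12(u_\epsilon,\CM_Lu_\epsilon)_\varrho\Big|_s^t+\int_s^t\!\!\int\chi_L|\nabla u_\epsilon|^2\le g\int_s^t\ell_{G_\epsilon}(u_\epsilon)+C_TL^{-1}+C_T\epsilon^{1/4}.
\]
Indeed, the terms containing $\nabla\chi_L$ or $\nabla\CK_Lu_\epsilon$ are bounded by
\[
CL^{-1}\|u_\epsilon\|_2\big(\|\nabla u_\epsilon\|_2+\|u_\epsilon\|_4^2+\|u_\epsilon\|_2^2\big),
\]
and the last error comes from $\epsilon(|u_\epsilon|^2u_\epsilon,\CK_Lu_\epsilon)$. Now let $\epsilon\to0$ and then $L\to\infty$.
\end{proof}

\section{Estimates uniform in time}

\begin{prop}\label{prop-bound}
Under the hypotheses of Theorem \ref{thm1}, there are $t_*\geq0$ and a decomposition $u=z+w$ into solenoidal fields, with $z(t)\in H^\infty$, such that for $t\ge t_*$ and $h\ge1$,
\begin{gather}
\|z(t)\|_{L^{3,\infty}}+\|z(t)\|_\infty+\|w(t)\|_2\le Cg,\qquad\int_t^{t+1}\|\nabla u\|_2^2\d\tau\le Cg^2,\label{bound}\\
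\big|\|u(t+h)\|_\varrho^2-\|u(t)\|_\varrho^2\big|\le Cg^2h^{1/2}.\label{holder}
\end{gather}
If $\|u_0\|_2\le g$, then $t_*=0$.
\end{prop}

\begin{proof}
Let $K\le1$ be a dyadic number. Until $K$ is fixed, constants do not depend on it. For dyadic $\kappa\le K$ put
\[
z_\kappa=1_{\kappa/2<|D|\le\kappa}\Pi^*u,\quad z=\sum_{\kappa\le K}z_\kappa,\quad w=u-z,\quad M=\sup_{\kappa\le K}\kappa^{1/2}\|z_\kappa\|_2,\quad Y=M+\|w\|_2 .
\]
Bernstein's inequality and real interpolation give
\[
\|z_\kappa\|_{C^2}+\|\nabla z_\kappa\|_{L^{3,1}}\le C\kappa^{3/2}\|z_\kappa\|_2,\qquad\|z\|_\infty\le CKM,\qquad\|z\|_{L^{3,\infty}}\le CM .
\]
In particular $\|u\|_{2,B_2}\le CY$.

\emph{Low frequencies.} By Lemma \ref{lem-test} (2),
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|z_\kappa\|_2^2=\big(u,(\Delta-\eta\cdot\nabla)\Pi z_\kappa\big)+(u\cdot\nabla\Pi z_\kappa,u).
\]
We have $(u,\Pi(\Delta-\eta\cdot\nabla)z_\kappa)=-\|\nabla z_\kappa\|_2^2$, and the commutator with $\Pi$ is supported in $\overline{B_2}$. In the last term we use $|u|^2\le2|z|^2+2|w|^2\in L^{3/2,\infty}+L^1$. Hence
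\begin{equation}\label{dyadic}
\Big|\frac12\frac{\mathrm d}{\mathrm dt}\|z_\kappa\|_2^2+\|\nabla z_\kappa\|_2^2\Big|\le C\kappa^{3/2}\|z_\kappa\|_2\big(\|u\|_{2,B_2}+Y^2\big).
\end{equation}

\emph{High frequencies.} Let $E=\|u\|_\varrho^2-\|z\|_2^2$. Since $w=1_{|D|>K}u+1_{|D|\le K}\CC^*u$, we have $(z,w)=(\CC z,u)$ and
\begin{equation}\label{Ew}
K\|w\|_2\le C\|\nabla u\|_2,\qquad\big|E-\|w\|_\varrho^2\big|\le\tfrac12\|w\|_\varrho^2+CK^2M^2 .
\end{equation}
Summing \eqref{dyadic} gives $|\frac{\mathrm d}{\mathrm dt}\|z\|_2^2|\le CKM(M+\|\nabla u\|_2+Y^2)$. With \eqref{energy} and \eqref{Ew}, this yields
\begin{equation}\label{high}
\frac{\mathrm dE}{\mathrm dt}+cK^2E+\frac12\|\nabla u\|_2^2\le C(g^2+KM^2+Y^4).
\end{equation}

\emph{Closing the estimate.} Fix an admissible time $s$. Put $d(t)^2=K^2\int_{\max\{s,t-K^{-2}\}}^t\|\nabla u\|_2^2\d\tau$, and let a bar denote the supremum over $[s,t]$. Integrating \eqref{high} and \eqref{dyadic}, and using $\kappa\le K$, we obtain
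\begin{align}
K\|w(t)\|_2+d(t)&\le C\big(e^{-cK^2(t-s)}Y(s)+g+K^{1/2}\overline M+\overline Y^2\big),\label{sys1}\\
M(t)&\le\sup_{\kappa\le K}e^{-\kappa^2(t-s)/4}\kappa^{1/2}\|z_\kappa(s)\|_2+C\big(\overline d+\overline Y^2\big).\label{sys2}
\end{align}
We fix $K$ so small that the term $K^{1/2}\overline M$ is absorbed when \eqref{sys1} is inserted in \eqref{sys2}. Then
\[
\overline Y+\overline d\le C\big(Y(s)+g+\overline Y^2\big).
\]
The function $Y$ is locally bounded, and the quadratic term arises only from time integrals. The usual continuation argument therefore applies. If $Y(s)+g$ is small, it gives $Y+d\le C(Y(s)+g)$ on $[s,\infty)$. Since $Y\le C\|u\|_2$, this proves \eqref{bound} with $t_*=0$ when $\|u_0\|_2\le g$.

In general, \eqref{energy} gives $\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\le C(\|u_0\|_2^2+g^2t)$. So there is an admissible $s\le c_0^2g^{-4}$ with $\|\nabla u(s)\|_2\le Cg$ and $\|u(s)\|_2\le Cc_0/g$. By \eqref{Cstar} and \eqref{Ew},
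\[
Y(s)\le C\|u(s)\|_2^{1/2}\|\nabla u(s)\|_2^{1/2}+C\|\nabla u(s)\|_2\le Cc_0^{1/2}.
\]
Thus $Y$ stays small after time $s$. The initial terms in \eqref{sys1} and \eqref{sys2} tend to zero as $t\to\infty$, because $z(s)\in L^2$. Letting $t\to\infty$ and then $s\to\infty$, we see that the upper limits of $\|w\|_2$, $d$ and $M$ satisfy the same inequalities without these terms. Hence $\limsup_{t\to\infty}(Y+d)\le Cg$, which proves \eqref{bound}.

Finally, let $t\ge t_*$. Then $|E|\le Cg^2$ and $\|z_\kappa\|_2^2\le Cg^2/\kappa$, and \eqref{dyadic} gives $|\frac{\mathrm d}{\mathrm dt}\|z_\kappa\|_2^2|\le Cg^2\kappa$. Summing $\min\{\kappa^{-1},\kappa h\}$ over $\kappa$ gives \eqref{holder}.
\end{proof}

\section{The equation for the orientation}

We first show that the flow is close to the Stokes flow on average.

\begin{lem}\label{lem-r}
Let $r=u-gH_G$. For $t\ge t_*$, the mean of $\|\nabla r\|_2^2$ over $[t,t+1/g]$ is at most $Cg^{9/4}$.
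\end{lem}

\begin{proof}
We have
\begin{equation}\label{rsplit}
\|\nabla r\|_2^2=\big[\|\nabla u\|_2^2-g\ell_G(u)\big]+g\big[g\ell_G(H_G)-\ell_G(u)\big].
\end{equation}
By \eqref{energy} and \eqref{holder}, the mean of the first bracket is at most $Cg^{5/2}$. For the second, we test the equation with $\phi=\CC_LH_G$, where $L=g^{-1/2}$. By \eqref{decay} and \eqref{bound},
\begin{gather*}
|\ell_G(u)-(\nabla u,\nabla\phi)|\le CL^{-1/2}\|\nabla u\|_2,\qquad|(u,\phi)_\varrho|\le CgL,\\
|(u,\partial_t\phi)_\varrho|+|N(u;u,\phi)|\le CL^{3/2}\|\nabla u\|_2^2 .
\end{gather*}
So the mean of the second bracket is $O(g^{5/4})$.
\end{proof}

Let $\tilde T_j=\CC_{1/g}T_j$. We define vectors $Z$, $\mathsf k$, $\mathsf b$, $\mathsf c$ by
\begin{align*}
Z_j(u)&=(u,\tilde T_j)_\varrho,&\mathsf k_j(u)&=(\nabla u,\nabla(T_j-\tilde T_j)),\\
\mathsf b_j(u,v)&=((u-\eta_u)\cdot\nabla\tilde T_j,v),&\mathsf c_j(\omega,u)&=\big((\varrho-1)\omega\times\tilde T_j-\CR_\omega\tilde T_j,u\big).
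\end{align*}
Note that $\ell_G(\tilde T_j)=(\nabla H_G,\nabla T_j)=(\sA G)_j$. Hence \eqref{weak} with $\phi=\tilde T_j$ reads
\begin{equation}\label{torque}
\omega+\frac{\mathrm d}{\mathrm dt}Z(u)=g^\nu\sW(G)+\sE(u,G),\qquad
\sE(u,G)=\mathsf k(u)+\mathsf c(\omega_u,u)+\mathsf b(u,u)-(\nu-1)g^2\sB(G).
\end{equation}
Consequently $y=G+G\times Z(u)$ satisfies
\begin{equation}\label{yeq}
\dot y=g^\nu f(G)+G\times\sE(u,G)+\dot G\times Z(u).
\end{equation}

We estimate these terms in the norm
\[
\nn u=\|u\|_{H^1(B_2)}+\sup_{\rho\ge1}\rho^{-5/4}\|u\|_{2,B_\rho}\le C\|\nabla u\|_2 .
\]
Up to a gradient, $\Delta(T_j-\tilde T_j)$ is supported in $1\le g|x|\le2$ and is bounded by $Cg^4$. Summing over dyadic shells with \eqref{decay}, we find for $u,v\in\CV$ and unit vectors $e$ that
\begin{equation}\label{func}
|\mathsf k(u)|\le Cg^{5/4}\nn u,\qquad|\mathsf b(u,v)|\le C\nn u\nn v,\qquad|Z(u)|+|\mathsf c(e,u)|\le Cg^{-3/4}\nn u .
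\end{equation}
Similarly, the quadratic polynomial $\mathsf b(H_G,H_G)-\sB(G)$ has coefficients of size $O(g^{1/4})$. For the solution itself, \eqref{bound} gives $\|u(t)\|_{2,B_\rho}\le Cg\rho^{1/2}$ for $\rho\geq1$, and so
\begin{equation}\label{funclog}
|Z(u(t))|+|\mathsf c(e,u(t))|\le Cg|\log g|\qquad(t\ge t_*).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
The first estimate in \eqref{shadow} is contained in \eqref{bound}. If $\nu=1$, the last two terms of \eqref{yeq} are bounded by
\[
C\big(\|\nabla u\|_2^2+g|\log g|\,\|\nabla u\|_2\big).
\]
If $\nu=2$, then $|\omega|\le C\|\nabla r\|_2$, and they are bounded by
\[
C\big(g^{9/4}+\|\nabla r\|_2^2+g|\log g|\,\|\nabla r\|_2\big).
\]
By \eqref{bound} and Lemma \ref{lem-r}, in both cases their integral over $[t,t+g^{-\nu}]$ is at most $Cg^{1/8}|\log g|$. Since $|y-G|\le Cg|\log g|$, Gronwall's lemma gives the second estimate.
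\end{proof}

\section{Steady falls}

\begin{prop}\label{prop-steady}
Let $G_*$ be a regular zero, or any unit vector satisfying \textup{(A)}. For small $g$ there is a steady fall $(u_s,G_s)\in\CV\times S^2$ such that, with $r_s=u_s-gH_{G_s}$ and $\omega_s=\omega_{u_s}$,
\begin{gather}
|G_s-G_*|\le Cg^{1/4},\quad\|\nabla r_s\|_2\le Cg^{9/8},\quad|\omega_s|\le Cg^\nu,\quad|\sE(u_s,G_s)|\le Cg^{\nu+1/8},\label{st1}\\
\|u_s\|_{\dot H^{1/4}}+\|\CR_{G_s}u_s\|_{L^2\cap\dot H^{-3/4}}\le Cg^{1/2}.\label{st2}
\end{gather}
In case \textup{(A)}, $G_s=G_*$ and $u_s$ is invariant under all symmetries of the body that fix $G_*$.
\end{prop}

We need a lemma in the whole space. Let $\eta,\omega\in\BR^3$ be constant. Suppose that $\omega$ is a multiple of a unit vector $e$ and that $U=|\eta\cdot e|\in(0,1]$. Let $\mathcal U(\tau)$ be the unitary group generated by $\eta\cdot\nabla+\CR_\omega$, and put
\[
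\CL=-\Delta-\eta\cdot\nabla-\CR_\omega,\qquad\CG=\int_0^\infty e^{\tau\Delta}\mathcal U(\tau)P\d\tau .
\]
In this section $\Delta_\kappa$ denotes a smooth radial Littlewood--Paley projection to $|\xi|\sim\kappa$. On each such piece, $\CG$ inverts $\CL$ on solenoidal fields. Since $\mathcal U(\tau)$ preserves the $L^2$ norm on each sphere $|\xi|=\text{const}$,
\begin{equation}\label{Gs}
\|\CG h\|_{\dot H^s}\le\|h\|_{\dot H^{s-2}}\qquad(s\le1).
\end{equation}

\begin{lem}\label{lem-G}
Uniformly in $\omega$, we have
\begin{align}
\|\Delta_\kappa\CG h\|_2&\le CU^{-1/2}\kappa^{-4(1-1/q)}\|h\|_q&&(1\le q\le2),\label{G1}\\
\|\CG h\|_p&\le C_qU^{-1/2}\|h\|_q&&(1<q<2,\ 1/p=1/q-1/2).\label{G2}
\end{align}
\end{lem}

\begin{proof}
The kernel of $\Delta_\kappa^2e^{\tau\Delta}P$ is bounded by $C\kappa^3(1+\kappa|x|)^{-2}$, uniformly in $\tau$. The flow of $\eta+\omega\times x$ changes the coordinate $x\cdot e$ with speed $U$. So the kernel of $\Delta_\kappa^2\CG$ is bounded by $C\kappa^2/U$, and
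\[
\|\nabla\Delta_\kappa\CG h\|_2^2=(\Delta_\kappa^2\CG h,h)\le C\kappa^2U^{-1}\|h\|_1^2 .
\]
This is \eqref{G1} for $q=1$. Interpolation with \eqref{Gs} gives the other cases.

The adjoint of $\CG$ has the same form, so $\Delta_\kappa\CG$ also maps $L^2$ to $L^\infty$ with norm $CU^{-1/2}$. By interpolation it maps $L^q$ to $L^p$ with this norm. The embeddings $L^q\subset\dot B^0_{q,2}$ and $\dot B^0_{p,2}\subset L^p$ give \eqref{G2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-steady}]
\emph{Step 1: existence.} Take increasing finite-dimensional spaces $\CV_n\subset\CV_c$ that contain the $\tilde T_j$. We choose them so that each element of $\CV_c$ is an $H^1$ limit of elements of $\bigcup\CV_n$ with uniformly bounded supports.

In case (A), we fix $G=G_*$ and apply the Galerkin method to the invariant fields. The limit satisfies the equation for all test fields, by averaging over the symmetry group. Its velocities $\eta_s=\eta_{u_s}$ and $\omega_s$ are multiples of $G_*$.

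In case (S) we have $\nu=1$. Let $\pi$ be the orthogonal projection onto $G_*^\perp$. For $u\in\CV_n$, for $G$ in a small fixed cap about $G_*$, and for $0\le\lambda\le1$, consider the system
\[
(\nabla u,\nabla\phi)+\lambda N(u;u,\phi)=g\ell_G(\phi)\quad(\phi\in\CV_n),\qquad\pi(G\times\omega_u)=0 .
\]
The last equation is equivalent to $G\times\omega_u=0$. Every solution has $\|\nabla u\|_2\le Cg$. Testing with $\tilde T_j$ and using \eqref{func}, we get $\omega_u=g\sA G+O(g^{5/4})$. Hence $|f(G)|\le Cg^{1/4}$ and $|G-G_*|\le Cg^{1/4}$. The Brouwer degree is therefore independent of $\lambda$. At $\lambda=0$ it equals, up to sign, the index of $f$ at $G_*$, which is not zero. We take a solution for $\lambda=1$ and let $n\to\infty$.

In both cases $\|\nabla u_s\|_2^2\le g\ell_{G_s}(u_s)$. So the first bracket in \eqref{rsplit} is nonpositive, and the proof of Lemma \ref{lem-r} gives $\|\nabla r_s\|_2\le Cg^{9/8}$. The rest of \eqref{st1} follows from the steady form of \eqref{torque} and from \eqref{func}, where $|\mathsf c(\omega_s,u_s)|\le Cg^{1/4}|\omega_s|$.

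Since $\sA G_*$ is a multiple of $G_*$, we have
\[
m_e\,G_*\cdot\eta_{H_{G_*}}=\ell_{G_*}(H_{G_*})=\|\nabla H_{G_*}\|_2^2>0 .
\]
Hence $U=|\eta_s\cdot G_s|\ge cg$. The motion of the body is a screw motion,
\[
\eta_s+\omega_s\times x=(\eta_s\cdot G_s)G_s+\omega_s\times(x-x_0),\qquad|x_0|\le C .
\]
Here $x_0=0$ in case (A), while $|\omega_s|\ge cg$ in case (S). This bound on $x_0$ is the reason for the two conditions.

\emph{Step 2: summability.} We follow Galdi's approach to Babenko's theorem, cf.\ \cite[Ch.~X]{G11} and \cite{GK11}. Define $\CL$ and $\CG$ with $\eta_s,\omega_s$, and put
\[
\langle F,\psi\rangle=\langle\CL u_s+u_s\cdot\nabla u_s,\CC\psi\rangle .
\]
We extend $F$ to a distribution supported in $\overline{B_2}$ with $\|F\|_{H^{-1}}\le Cg$. The equation tested with $\Pi\psi$ shows that $u_s=\CG(F-u_s\cdot\nabla u_s)$.

By \eqref{Gs} and \eqref{G1}, $\|\CG F\|_{\dot H^s}\le C_sg^{1/2}$ for $0<s\le1$. By \eqref{G2}, the map $h\mapsto\CG(h\cdot\nabla u_s)$ has norm $O(g^{1/2})$ on $L^6$ and on $L^{24/11}$. The Neumann series therefore gives $\|u_s\|_{24/11}\le Cg^{1/2}$, and so $\|u_s\|_3\le Cg^{1/2}$. Now \eqref{G1} with $q=24/23$ gives
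\[
\|\Delta_\kappa u_s\|_2\le C(g^{1/2}+g\kappa^{-1/6})\qquad(\kappa\le1).
\]
This proves the first half of \eqref{st2}.

\emph{Step 3: the angular derivative.} Testing the equation with $\CC\psi$ for constant $\psi$, we find that the total force of $F$ is $gm_eG_s-\omega_s\times\mu$, where $\mu=\int(\varrho-1)u_s\d x$. Fix $\zeta\in C_0^\infty(B_1)$ with integral one. Then $F_0=F+\CL(\mu\zeta)$ has total force $gm_eG_s$.

Let $\Theta_\vartheta$ be the action on vector fields of the rotation by the angle $\vartheta\in(0,1)$ about the axis $x_0+\BR G_s$. It commutes with $\CG$. Put $\partial^\vartheta=(\Theta_\vartheta-1)/\vartheta$. Then $h=\partial^\vartheta u_s\in\dot H^1$ satisfies
\[
h=-P\partial^\vartheta(\mu\zeta)+\CG\partial^\vartheta F_0-\CG\dv(h\otimes\Theta_\vartheta u_s+u_s\otimes h).
\]
The distribution $\partial^\vartheta F_0$ is supported in a fixed ball, is $O(g)$ in $H^{-2}$, and has mean zero. Hence
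\[
\|\partial^\vartheta F_0\|_{\dot H^{-2}}\le Cg,\qquad\|\Delta_\kappa\partial^\vartheta F_0\|_1\le Cg\kappa\quad(\kappa\le1).
\]
By \eqref{Gs}, the last term of the equation, as an operator applied to $h$, has norm at most $C\|u_s\|_3$ on $\dot H^1$ and on $L^2$. It follows that $\|h\|_2\le Cg$. The tensor under the divergence is then $O(g^{3/2})$ in $L^{24/23}$, and \eqref{G1} yields
\[
\|\Delta_\kappa h\|_2\le C(g\kappa^{3/2}+g^{1/2}\kappa+g\kappa^{5/6})\qquad(\kappa\le1).
\]
Thus $h=O(g^{1/2})$ in $L^2\cap\dot H^{-3/4}$, uniformly in $\vartheta$. As $\vartheta\to0$, it tends to $(G_s\times x_0)\cdot\nabla u_s-\CR_{G_s}u_s$. Together with Step 2, this proves \eqref{st2}.
\end{proof}

\section{The relative energy}

\subsection{A modified energy}
Let $K\le1$ be a new small constant, and let $\gamma\in\{1/2,5/2\}$. Put
\[
\sm_\gamma(\xi)=\min\{|\xi|/K,1\}^\gamma,\qquad Q=1-\sm_\gamma(D),
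\]
\[
\CM=1-\Pi Q\Pi^*=\sm_\gamma(D)+\CK,\qquad\CK=\CC Q+Q\CC^*-\CC Q\CC^*.
\]
The operator $\CM$ commutes with rotations and does not change a field in $B_1$. It maps $\CV\cap\dot H^{1/4}$ to $\CV\cap L^2$. For solenoidal $v\in L^2+\dot H^{1/4}$ we define
\[
\CE_\gamma(v)=(v,\CM v)_\varrho,\qquad|v|_\gamma^2=\int\sm_\gamma|\hat v|^2\d\xi,\qquad\CD(v)=\int\sm_{1/2}|\xi|^2|\hat v|^2\d\xi .
\]
Pairings are understood through Plancherel's formula where necessary. Write $v=v_l+v_h$ with $v_l=1_{|D|\le K}v$.

\begin{lem}\label{lem-mod}
We can fix $K$ so that the following holds, with $\CD=\CD(v)$. First, $c|v|_\gamma^2\le\CE_\gamma(v)\le C|v|_\gamma^2$. Next, let $v\in\CV\cap\dot H^{1/4}$. Then $|(\nabla v,\nabla\CM v)|\le C\CD$, and $(\nabla v,\nabla\CM v)\ge\frac34\CD$ if $\gamma=1/2$. Moreover,
\begin{equation}\label{Dcontrols}
\|v_l\|_{L^{12}\cap L^\infty}+\|\nabla v_l\|_{L^{12/5,2}}+\|v_h\|_{H^1}+\nn v+|v|_{5/2}+\|\CM v\|_{\dot H^{3/4}\cap\dot H^1}\le C\CD^{1/2}.
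\end{equation}
Finally, for almost every $t\ge t_*$,
\begin{equation}\label{N0}
|N_0(u(t);v,\CM v)|\le Cg\CD .
\end{equation}
\end{lem}

\begin{proof}
Since $\gamma<3$, the Cauchy--Schwarz inequality on $|\xi|\le K$ gives
\[
\|v_l\|_{C^2}+\|Qv\|_{C^2}\le C\min\{K^{3/2}|v|_\gamma,\ K^{1/2}\CD^{1/2}\},
\]
with $C$ independent of $K$. Hence $\|v\|_{2,B_2}\le C|v|_\gamma$ and $\|v\|_{H^1(B_2)}\le C\CD^{1/2}$. By \eqref{Cstar}, $\|Q\CC^*v\|_{C^2}\le CK^3\|v\|_{2,B_2}$. We also have $(v,Q\CC^*v)=(\CC Qv,v)$ and $(\nabla v,\nabla Q\CC^*v)=-(\CC\Delta Qv,v)$. It follows that
\[
\CE_\gamma(v)=|v_l|_\gamma^2+\|v_h\|_\varrho^2+O(K^{3/2})|v|_\gamma^2,\qquad|(\nabla v,\nabla\CK v)|\le CK^{1/2}\CD .
\]
This proves the first assertions for small $K$, which we now fix.

The field $\CK v$ is bounded by $C\CD^{1/2}$ in $H^1\cap L^\infty\cap\dot H^{-1/4}$, and $\sm_\gamma(D)v$ is bounded by $C\CD^{1/2}$ in $\dot H^{3/4}\cap\dot H^1\subset L^{4,2}\cap L^{6,2}$. Sobolev's embedding then gives \eqref{Dcontrols}.

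We turn to \eqref{N0}. The integral over the body vanishes, since $\CM v=v$ there. Also $(\eta\cdot\nabla v,\sm_\gamma(D)v)=0$ and $(w\cdot\nabla v,v)=0$. Thus
\[
N_0(u;v,\CM v)=(z\cdot\nabla v,\CM v)+(w\cdot\nabla v,\CK v-Qv)-(\eta\cdot\nabla v,\CK v).
\]
We split $\nabla v=\nabla v_l+\nabla v_h\in L^{12/5,2}+L^2$. In the first term we use $z\in L^{3,\infty}$ and $\CM v\in L^{4,2}\cap L^{6,2}$. In the second we use $w\in L^2$ and $\CK v-Qv\in L^{12}\cap L^\infty$. In the third we use $\CK v\in\dot H^{-1/4}\cap L^2$. By H\"older's inequality and \eqref{bound}, each term is at most $Cg\CD$.
\end{proof}

\subsection{Comparison with a steady fall}
Let $(u,G)$ be as in Theorem \ref{thm1}, and let $(u_s^0,G_s^0)$ be given by Proposition \ref{prop-steady}. To include Theorem \ref{thm3}, we put
\[
(u_s,G_s)=(\Sigma_*u_s^0,\Sigma G_s^0),
\]
where $\Sigma(t)$ is a Lipschitz path of rotations that leave the body invariant and satisfy $|\dot\Sigma|\le C|\omega-\omega_s|$. This is a steady fall for each fixed $t$. For Theorem \ref{thm2} we take $\Sigma=1$.

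Write $\delta G=G-G_s$, and assume $|\delta G|\le1$ for $t\ge t_1$, where $t_1\ge t_*$ is admissible. Let $R(t)$ be the rotation about $G_s\times G$ that takes $G_s$ to $G$. With $L=g^{-1/32}$ define
\[
a=u_s+gH_{\delta G},\qquad b=R_*u_s,\qquad\bar u=b+\CC_L(a-b),\qquad v=u-\bar u .
\]
Thus $\bar u=a$ in $B_L$ and $\bar u=b$ outside $B_{2L}$. We abbreviate $\CD=\CD(v(t))$ and $\theta=L^{-1/4}=g^{1/128}$.

\begin{prop}\label{prop-rel}
For small $g$ and $t\ge t_1$,
\begin{gather}
\frac{\mathrm d}{\mathrm dt}\CE_{1/2}(v)+\CD\le C\theta^2g^2|\delta G|^2,\qquad\frac{\mathrm d}{\mathrm dt}\CE_{5/2}(v)\le C(\CD+|\delta G|^2),\label{rel}\\
\nn{u-a}\le C(\CD^{1/2}+\theta g|\delta G|).\label{ua}
\end{gather}
\end{prop}

\begin{proof}
Since $\|\nabla u_s\|_2\le Cg$, we have $\|a-b\|_{2,B_\rho}\le Cg|\delta G|\rho$. Now $u-a=v-(1-\CC_L)(a-b)$, and the last field vanishes in $B_L$. So \eqref{ua} follows from \eqref{Dcontrols}.

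Put $\Lambda=\CD^{1/2}+g|\delta G|$, and let $\sigma$ be the angular velocity of $R\Sigma$. Since $\dot G=G\times(\omega-\omega_s)+\delta G\times\omega_s$,
\begin{equation}\label{Lam}
\|u-u_s\|_{H^1(B_2)}+|\dot G|+|\dot\Sigma|+|\sigma|+|\eta-R\eta_s|+|\omega-R\omega_s|\le C\Lambda .
\end{equation}
Differentiating $G=R\Sigma G_s^0$ gives $\sigma\times G=G\times\omega$. Therefore
\begin{equation}\label{vertical}
\sigma+\omega\ \text{ and }\ R\omega_s\ \text{ are multiples of }G.
\end{equation}
As $\CR_Gb=R_*\CR_{G_s}u_s$, it follows from \eqref{st2} that $D_tb=-\CR_{\sigma+\omega}b\in L^2$. Hence $D_t\bar u\in L^2$, and Lemma \ref{lem-test} (1) applies to $\phi=\CM\bar u$.

We expand
\[
\CE_\gamma(v)=\|u\|_\varrho^2-(u,\Pi Q\Pi^*u)-2(u,\CM\bar u)_\varrho+\CE_\gamma(\bar u).
\]
To the first three terms we apply \eqref{energy} and the two parts of Lemma \ref{lem-test}. The last term has derivative $2\langle\dot{\bar u},\CM\bar u\rangle$. The result is
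\begin{equation}\label{relid}
\frac12\frac{\mathrm d}{\mathrm dt}\CE_\gamma(v)+(\nabla v,\nabla\CM v)+N_0(u;v,\CM v)\le-\Res(\CM v),
\end{equation}
where
\[
\Res(\phi)=\langle\dot{\bar u},\phi\rangle+(\nabla\bar u,\nabla\phi)+N_0(u;\bar u,\phi)-g\ell_G(\phi).
\]
By Lemma \ref{lem-mod} and Young's inequality, \eqref{rel} will follow from
\begin{equation}\label{res}
|\Res(\phi)|\le C\theta\Lambda\qquad\text{for }\phi\in\CV\cap L^2\text{ with }\|\phi\|_{\dot H^{3/4}\cap\dot H^1}\le1 .
\end{equation}
We write $\phi=\phi_1+\phi_2$ with $\phi_1=\CC\phi$ and $\phi_2=\Pi\phi$.

\emph{The part near the body.} On the support of $\phi_1$ we have $\bar u=a$. The equations for $u_s$ and $H_{\delta G}$ give
\[
\Res(\phi_1)=(\partial_ta,\phi_1)_\varrho+N(u-u_s;a,\phi_1)+N(u_s;gH_{\delta G},\phi_1).
\]
This is $O(g\Lambda)$ by \eqref{Lam}.

\emph{The part away from the body.} Let $k=\CC_L(a-b)$. Since $\phi_2$ vanishes in $B_1$, we may subtract the rotated steady equation
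\[
(\nabla b,\nabla\phi_2)+\big((b-R\eta_s)\cdot\nabla b-\CR_{R\omega_s}b,\phi_2\big)=0 .
\]
We obtain $\Res(\phi_2)=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=-\big(\CR_{\sigma+\omega-R\omega_s}b+(\eta-R\eta_s)\cdot\nabla b,\phi_2\big),&I_2&=-\big((v+k)\cdot\nabla\phi_2,b\big),\\
I_3&=\big(D_tk+(u-\eta)\cdot\nabla k,\phi_2\big),&I_4&=(\nabla k,\nabla\phi_2).
\end{align*}
By \eqref{vertical}, \eqref{Lam} and \eqref{st2}, we have $|I_1|\le Cg^{1/2}\Lambda$.

To estimate $k$, write $a-b=gJ+(1-R_*)r_s$ with $J=H_G-R_*H_{G_s}$. Since $RG_s=G$, the leading terms in \eqref{decay} cancel. Thus $|\nabla^jJ|\le C|\delta G||x|^{-2-j}$ for $|x|\ge1$.

On $1\le|x|\le2L$, interior estimates show that $u_s$ and its derivatives are $O(g)$. The field $r_s$ solves the Stokes system there with a force of size $O(g^2L)$, and so it is $O(g^{9/8})$ in $C^2$. For $2\le q\le6$ this gives
\[
\|\CC_L(1-R_*)r_s\|_{W^{1,q}(|x|>1)}\le CL^{5/2}g^{9/8}|\delta G|=CL^{-3/2}g|\delta G|,\qquad\|k\|_{W^{1,q}(|x|>1)}\le Cg|\delta G| .
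\]
We have $(\nabla J,\nabla\phi_2)=0$ and $\|\nabla(J-\CC_LJ)\|_2\le CL^{-3/2}|\delta G|$. Hence $|I_4|\le CL^{-3/2}\Lambda$.

Next, \eqref{st2} gives $\|b\|_{12/5}+\|b\|_3\le Cg^{1/2}$. Using $v_l\in L^{12}$ and $v_h,k\in L^6$, we get $|I_2|\le Cg^{1/2}\Lambda$.

Finally,
\[
\|D_tk\|_{2,\{|x|>1\}}\le CgL\Lambda,\qquad\|\phi_2\|_{2,B_{2L}}\le CL,\qquad\|u-\eta\|_{2,B_{2L}}\le CgL^{3/2}.
\]
With $\nabla k\in L^3$ and $\phi_2\in L^6$, these give $|I_3|\le CgL^2\Lambda$. This proves \eqref{res}.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\begin{prop}\label{prop-local}
Let $G_*$ be a regular zero. There is $\epsilon_*>0$ such that the following holds for all small $g$. If a solution as in Theorem \ref{thm1} satisfies $|G(t)-G_*|\le\epsilon_*$ for all large $t$, then it converges to the steady fall of Proposition \ref{prop-steady}.
\end{prop}

\begin{proof}
Put $\Gamma=|\delta G|+\CD^{1/2}/(\theta g)$. The first inequality in \eqref{rel} gives
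\begin{equation}\label{Gam}
\int_{t_1}^T\Gamma^2\d t\le C_1+C\int_{t_1}^T|\delta G|^2\d t,
\end{equation}
where $C_1$ depends on the solution and on $g$, but not on $T$. We have $\omega-\omega_s=g\sA\,\delta G+\omega_v$. So \eqref{ua} and \eqref{st1} give
\[
\nn{u-a}\le C\theta g\Gamma,\qquad\nn{u-u_s}\le Cg\Gamma,\qquad|\omega-\omega_s|+|\dot G|\le C(g^\nu+\theta g)\Gamma .
\]
Recall that $a=r_s+gH_G$ and $u_s=r_s+gH_{G_s}$. From \eqref{func}, \eqref{funclog} and \eqref{st1} we obtain
\begin{align*}
|\mathsf c(\omega-\omega_s,u)|+|\dot G\times Z(u)|&\le C\theta g^\nu|\log g|\,\Gamma,\\
|\mathsf c(\omega_s,u-u_s)|+|\mathsf k(u-u_s)|+|\delta G\times\sE(u_s,G_s)|&\le Cg^{\nu+1/8}\Gamma,\\
|\mathsf b(u,u)-\mathsf b(a,a)|&\le C\theta g^2(\Gamma+\Gamma^2),\\
\big|\mathsf b(a,a)-\mathsf b(u_s,u_s)-g^2(\sB(G)-\sB(G_s))\big|&\le Cg^{17/8}\Gamma .
\end{align*}
We subtract the identity $0=g^\nu f(G_s)+G_s\times\sE(u_s,G_s)$ from \eqref{yeq}. For both values of $\nu$ we find
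\begin{equation}\label{ydiff}
\dot y=g^\nu\big(f(G)-f(G_s)\big)+O\big(\theta g^\nu|\log g|(\Gamma+\Gamma^2)\big).
\end{equation}

Let $\pi$ be the orthogonal projection onto $G_*^\perp$, and let $\mathsf L=Df(G_*)$. By hyperbolicity there is a quadratic form $q$ on $G_*^\perp$, possibly indefinite, with $\nabla q(p)\cdot\mathsf Lp\le-|p|^2$. Put
\[
y_s=G_s+G_s\times Z(u_s),\qquad p=\pi(y-y_s).
\]
By \eqref{func} and \eqref{funclog}, $|p-\pi\delta G|\le Cg^{1/4}\Gamma$ and $|p|\le C\min\{1,\Gamma\}$. Moreover,
\[
|\pi\delta G|\ge\tfrac12|\delta G|,\qquad\pi(f(G)-f(G_s))=\mathsf L\pi\delta G+O(\epsilon_*|\delta G|).
\]
If $\epsilon_*$ is small, \eqref{ydiff} therefore yields
\[
\frac{\mathrm d}{\mathrm dt}q(p)\le-cg^\nu|\delta G|^2+C\theta|\log g|\,g^\nu\Gamma^2 .
\]
We integrate and insert \eqref{Gam}. The function $q(p)$ is bounded, and $\theta|\log g|\to0$ as $g\to0$. Hence, for small $g$,
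\begin{equation}\label{finite}
\int_{t_1}^\infty(|\delta G|^2+\CD)\d t<\infty .
\end{equation}

Since $\delta G$ is Lipschitz, it tends to zero. By \eqref{Dcontrols} and \eqref{finite}, there are admissible times $s_n\to\infty$ with $\CE_{5/2}(v(s_n))\to0$. The second inequality in \eqref{rel} then shows that $|v(t)|_{5/2}\to0$. Thus $v(t)\to0$ in $L^2+L^{12}$. Also $\bar u-u_s\to0$ in $L^6\subset L^2+L^{12}$, because $R(t)\to1$. This proves \eqref{conv}.
\end{proof}

We use two elementary facts on chains. Let $\epsilon>0$.
\begin{itemize}
\item[(C1)] If $\delta$ is small, every infinite $\delta$-chain eventually stays within $\epsilon$ of the chain recurrent set. Indeed, its accumulation points lie on closed $2\delta$-chains, and a limit of such points as $\delta\to0$ is chain recurrent.
\item[(C2)] Let $\Xi$ be a compact subset of the basin of a compact, asymptotically stable set $\mathcal A$. If $\delta$ is small, every infinite $\delta$-chain starting in $\Xi$ eventually stays within $\epsilon$ of $\mathcal A$. Indeed, in a bounded number of steps it enters a small neighborhood of $\mathcal A$ whose closure is mapped into its interior.
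\end{itemize}
By \eqref{shadow}, the points $G(t+kg^{-\nu})$, $k\ge0$, form a $Cg^{1/9}$-chain for each $t\ge t_*$, and $G$ follows the flow between these times. So (C1) and (C2) apply to $G(t)$ itself.

\begin{proof}[Proof of Theorem \ref{thm2}]
The steady falls are those of Proposition \ref{prop-steady}.In (1) we have $t_*=0$. By (C2), $G(t)$ eventually stays within $\epsilon_*$ of $G_*$.

In (2), the chain recurrent set is compact and discrete, hence finite. By (C1) and continuity, $G(t)$ eventually stays within $\epsilon_*$ of one of its points.

In both cases Proposition \ref{prop-local} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The vectors $\pm e_3$ and $e_1$ satisfy (A), so Proposition \ref{prop-steady} provides vertical steady falls. Each is invariant under the reflection in a plane containing $G_s$, and hence $\omega_s=0$. Rotating about $e_3$ gives the steady falls along the whole equator.

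The function $G_3^2$ is strictly monotone along orbits outside $\mathcal Z$, so the chain recurrent set is $\mathcal Z$. By (C1), $G(t)$ eventually stays near a pole or near the equator. The poles are regular zeros and are covered by Proposition \ref{prop-local}.

Near the equator, let $\Sigma(t)$ be the rotation about $e_3$ for which $G_s=\Sigma e_1$ is nearest to $G(t)$. Then $|\dot\Sigma|\le C|\dot G|\le C|\omega|$, so Proposition \ref{prop-rel} applies. We repeat the proof of Proposition \ref{prop-local} with $\pi x=x_3$ and $\mathsf L=\beta$. Three properties of $\pi$ were used there, and they still hold:
\begin{itemize}
\item $\pi y_s$ is constant, because $y_s$ rotates about $e_3$;
\item $|\pi\delta G|=|G_3|\ge|\delta G|/2$;
\item $\pi(f(G)-f(G_s))=\beta G_3(1-G_3^2)$.
\end{itemize}
This proves (1), and (2) follows from (C2).

For the ball, every unit vector satisfies (A), and again $\omega_s=0$. Choose $\Sigma$ with $\dot\Sigma=-\omega\times\Sigma$ and $\Sigma(0)G_s^0=G_0$. Then $\delta G=0$, and \eqref{finite} follows directly from \eqref{rel}. We conclude as before.
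\end{proof}

\section{A body that keeps tumbling}

\begin{lem}\label{lem-real}
Let $\mathsf C$ be a traceless matrix and let $\epsilon>0$. There is a body with $m_e>0$ such that $|\lambda\sA-\mathsf C|<\epsilon$ for some $\lambda>0$.
\end{lem}

\begin{proof}
The matrix $\sA$ does not depend on the origin, and a dilation multiplies it by a positive number. So we may ignore our normalizations. For a rigid motion $V=\eta+\omega\times x$, let $\mathcal Q(V)$ be the minimum of $\|\nabla u\|_2^2$ over solenoidal $u\in\dot H^1$ with $u=V$ on the body. The rigid part of $H_G$ minimizes $\frac12\mathcal Q(V)-\ell_G(V)$.

The matrices $(n\times n')\otimes n'$ span the traceless matrices. Hence there are symmetric matrices $S_1,S_2,S_3$ with $\sum_ie_i\times S_i\eta=-\mathsf C\eta$ for all $\eta$. For small $\delta>0$ put
\[
\mathcal Q_\delta(V)=\sum_{i,\pm}V(\pm e_i)\cdot(1\pm\delta S_i)V(\pm e_i)=6|\eta|^2+4|\omega|^2-4\delta\,\omega\cdot\mathsf C\eta .
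\]
The minimizer of $\frac12\mathcal Q_\delta(V)-G\cdot\eta$ has $\omega=\frac\delta{12}\mathsf CG+O(\delta^3)$. It therefore suffices to find a body, with the origin interior to its convex hull, for which a multiple of $\mathcal Q$ is as close to $\mathcal Q_\delta$ as we wish. We then choose $\varrho\ge1$ with $m_e=1$ and $\int(\varrho-1)x\d x=0$.

The translational resistance matrix of an elongated spheroid is not scalar \cite{HB}. So every symmetric matrix near $1$ is a sum of the resistance matrices of three rotated and dilated spheroids. Place three such spheroids for $1\pm\delta S_i$ at distinct points close to $\pm e_i$, and shrink each about its center by a factor $s$. As $s\to0$, the form $s^{-1}\mathcal Q$ of their union tends to the sum of the individual translational forms. The upper bound follows by adding compactly supported competitors. The lower bound follows by rescaling at each center and using weak lower semicontinuity.

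It remains to connect the spheroids. Join them by disjoint segments that meet them transversally and only at endpoints. Let $u$ be a smooth competitor equal to $V$ near the spheroids. Poincar\'e's formula for the retraction onto a segment gives $V-u=\curl\Psi$ near it, where $\Psi$ vanishes on the segment and near its ends. Let $\zeta$ be a logarithmic cut-off in the distance to the segment. Then $u+\curl(\zeta\Psi)$ equals $V$ near the segment, and $\|\nabla^2(\zeta\Psi)\|_2$ can be made arbitrarily small. So sufficiently thin rods along the segments change $\mathcal Q$ as little as we wish. The resulting body is a Lipschitz domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Hopf bifurcations of quadratic fields on $S^2$ have been studied in \cite{LP09}; we use an explicit example. Let
\[
\mathsf C_\mu G=(G_1+\mu G_2,\ 2G_2,\ G_1+G_2)^\top .
\]
The field $G\times\mathsf C_\mu G$ vanishes at $e_3$, where its linearization has trace $\mu$ and determinant $2$. For $\mu=0$, put $X=G_1$ and $Y=\sqrt2G_2$, and rescale time by $\sqrt2$. The system becomes
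\[
X'=-G_3Y+\tfrac12Y\big(X+Y/\sqrt2\big),\qquad Y'=G_3X-X\big(X+Y/\sqrt2\big),
\]
with $G_3=(1-X^2-Y^2/2)^{1/2}$. Formula (3.4.11) of \cite{GH} gives the first Lyapunov coefficient
\[
\frac1{16}\Big(\frac1{2\sqrt2}-\sqrt2\Big)<0 .
\]
So the field has a hyperbolic attracting closed orbit for small $\mu>0$.

Adding a multiple of the identity to $\mathsf C_\mu$ does not change the field, and the closed orbit persists under small perturbations. By Lemma \ref{lem-real}, there is a body whose reduced field $f$ has an attracting closed orbit $\mathcal A$. Let $\Xi$ be an open neighborhood of $\mathcal A$ whose closure lies in its basin.

If $u_0=0$ and $G_0\in\Xi$, then by (C2) the orientation $G(t)$ eventually stays in a fixed compact set on which $|f|\ge c$. For small $g$, the second estimate in \eqref{shadow} shows that $G$ oscillates by a fixed positive amount on every late interval of length $1/g$. Hence $G(t)$ has no limit.
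\end{proof}

\end{document}
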